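\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\CL}{\mathcal{C}_{\mathrm{L}}}
\newcommand{\Rin}{\mathcal{R}_{\mathrm{in}}}
\newcommand{\Rout}{\mathcal{R}_{\mathrm{out}}}
\newcommand{\Pv}{\mathbf{P}}
\newcommand{\Rv}{\mathbf{R}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Uv}{\mathbf{U}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}

\title{Capacity Region of Gaussian Multiple Access Channels
with Feedback to Within One Nat in Total}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
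\maketitle

\begin{abstract}
The entire capacity region of the $N$-sender Gaussian multiple access
channel with feedback is characterized to within an absolute constant,
for every $N$ and arbitrary power constraints. An inner bound and an
outer bound are given in closed form. Every point of the outer bound
becomes achievable after the rates are reduced by at most one nat
\emph{summed over all senders}, or alternatively after the powers are
multiplied by four. The gap vanishes when all rates are large, and when
many senders of comparable power and rate share the channel at a large
sum-rate. The inner bound is achieved by linear-feedback codes, which
are therefore approximately optimal along the whole boundary. The code
lets the Schalkwijk--Kailath iteration of one sender amplify the future
inputs of the others, and uses a multidimensional schedule to make those
inputs available in advance. The outer bound follows by mapping the
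channel output monotonically to a Gaussian random variable.
\end{abstract}

\section{Introduction}
Senders with independent messages can use feedback to correlate their
inputs, and this can enlarge the capacity region of a multiple access
channel~\cite{GW,CoverLeung}. On the Gaussian channel the benefit is a
coherent power gain. For two senders, Ozarow~\cite{Ozarow} found the
capacity region and achieved it by extending the linear code of
Schalkwijk and Kailath~\cite{SK}.

With $N\ge3$ senders, the known exact results concern the sum-rate under
equal powers. Kramer~\cite{Kramer02} constructed a linear code that is
sum-rate optimal at high power. Ardestanizadeh, Wigger, Kim, and
Javidi~\cite{AWKJ} proved it sum-rate optimal among linear-feedback codes
at every power, and Sula, Gastpar, and Kramer~\cite{SGK} removed the
restriction to linear codes. Both \cite{AWKJ} and \cite{SGK} leave open
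unequal powers and the rest of the region. Outer bounds on the region
follow from dependence balance~\cite{HW,KG,GK}.

The known approximations that hold in general compare the region with the
one without feedback. Feedback at most doubles the
rates~\cite{Thomas,Ordentlich}, and the factor for the sum-rate is at
most about $1.54$~\cite{Kramer21}. The cutset bound limits the power gain
to a factor $N$. This comparison cannot give a constant gap, because the
power gain from feedback is unbounded~\cite{Kramer21}.

In this paper we determine the whole region to within a constant that
depends neither on $N$ nor on the powers. We know of no earlier result of
this kind. The constant bounds the total rate loss of all senders, so it
applies to every weighted sum-rate with weights in $[0,1]$. It is not
enough for this purpose to find a good code for each subset of senders. A
single code must meet the constraints of all subsets at once, when rates
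and powers may range over many orders of magnitude.

The main contribution is such a code. Time sharing between successive
cancellation orders averages the \emph{powers} that these orders require.
We show that with feedback one can average their \emph{amplitudes}
instead. A short converse then shows that no code can improve on amplitude
averaging by more than a factor of two in amplitude. The exact region
remains open.

Section~\ref{setup} states the problem and the results.
Section~\ref{converse} proves the outer bound, and
Section~\ref{achievable} constructs the code. Section~\ref{discussion}
discusses the remaining gap and a consequence for broadcast channels. Two
calculations are deferred to the appendices.

Logarithms are natural and rates are in nats. We write
$\Sc:=\{1,\ldots,N\}$, and $x(\Ac):=\sum_{j\in\Ac}x_j$ for a numerical
vector $x$ and $\Ac\subseteq\Sc$. A prime on a vector denotes
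transposition, and $\one$ is the all-one vector. The standard Gaussian
density and distribution function are $\varphi$ and $\Phi$.

\section{Problem Setup and the Main Result}\label{setup}
The channel output at time $i$ is
\[
Y_i=\sum_{j=1}^N X_{ji}+Z_i,
\]
where the $Z_i$ are independent standard Gaussian random variables. Sender
$j$ has a message $M_j$ that is uniform on a set of size
$\lceil e^{nR_j}\rceil$. The messages are independent of each other and of
the noise. In a feedback code of length $n$, the input $X_{ji}$ is a
function of $(M_j,Y^{i-1})$, subject to
\[
\frac1n\sum_{i=1}^n\E(X_{ji}^2)\le P_j,
\]
where $P_j>0$. The receiver estimates all messages from $Y^n$. The
capacity region $\Cc(\Pv)$ is the closure of the set of rate tuples $\Rv$
for which the probability of error can be made to vanish as $n\to\infty$.

\begin{defn}[\cite{AWKJ}]\label{linear}
A feedback code is a \emph{linear-feedback code} if each $X_{ji}$ is a
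linear function of $Y^{i-1}$ and of a real vector that depends only on
$M_j$. The region achieved by such codes is denoted by $\CL(\Pv)$.
\end{defn}

Let $\Rin(\Pv)$ be the set of nonnegative $\Rv$ such that
\begin{equation}\label{inner}
e^{R(\Ac)}-1\le\sum_{j\in\Ac}\sqrt{P_j\tanh(R_j/2)}
\end{equation}
for all $\Ac\subseteq\Sc$. Let $\Rout(\Pv)$ be the set of nonnegative
$\Rv$ such that
\begin{equation}\label{outer}
2\sinh R(\Ac)\le\sum_{j\in\Ac}\sqrt{P_j(1-e^{-2R_j})}
\end{equation}
for all $\Ac\subseteq\Sc$. Our main result is the following.

\begin{thm}\label{main}
For every $N$ and every $\Pv$,
\begin{equation}\label{sandwich}
\Rin(\Pv)\subseteq\CL(\Pv)\subseteq\Cc(\Pv)\subseteq\Rout(\Pv).
\end{equation}
Moreover, for every $\Rv\in\Rout(\Pv)$:
\begin{enumerate}
\item[(a)] $\Rv\in\Rin(4\Pv)$;
\item[(b)] there is $\tilde\Rv\in\Rin(\Pv)$ with $\tilde R_j\le R_j$ for
all $j$ and $\sum_{j=1}^N(R_j-\tilde R_j)\le1$.
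\end{enumerate}
\end{thm}

The last inclusion in \eqref{sandwich} is proved in
Section~\ref{converse} and the first in Section~\ref{achievable}. Parts
(a) and (b) are proved in Appendix~\ref{appgap}.

\begin{remark}
Fix positive rates. Under successive cancellation, if $\Ac$ is the set of
senders decoded after $j$, then sender $j$ needs power
$P_j=e^{2R(\Ac)}(e^{2R_j}-1)$. For this power,
\[
\sqrt{P_j\tanh(R_j/2)}=e^{R(\Ac)+R_j}-e^{R(\Ac)}.
\]
These are the vertices of the contra-polymatroid \eqref{inner}. Hence
\eqref{inner} says that $(\sqrt{P_1},\ldots,\sqrt{P_N})$ dominates a
convex combination of the amplitude vectors of the $N!$ decoding orders.
\end{remark}

\begin{remark}
For equal powers $P$, put $e^{2R(\Sc)}=1+NP\phi$. By concavity,
\eqref{outer} with $\Ac=\Sc$ implies
\[
(1+NP\phi)^{N-1}\le(1+P\phi(N-\phi))^N.
\]
This recovers the converses of \cite{AWKJ,SGK}. Thus the outer bound is
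exact at the symmetric sum-capacity point.
\end{remark}

The gap vanishes in two regimes. In the first, all rates are large, and
every subset of senders behaves as if it cooperated fully.

\begin{cor}\label{high}
Suppose that $R_j\ge r>0$ for all $j$, and let
$\epsilon(r):=-\frac12\log\tanh(r/2)$, so that $\epsilon(r)\sim e^{-r}$ as
$r\to\infty$. Define
\[
\Delta:=\min_{\Ac\ne\emptyset}
\Big(\log\sum_{j\in\Ac}\sqrt{P_j}-R(\Ac)\Big).
\]
If $\Delta\ge\epsilon(r)$, then $\Rv\in\CL(\Pv)$. If
$\Delta<-\epsilon(r)$, then $\Rv\notin\Cc(\Pv)$.
\end{cor}

The first claim is immediate from \eqref{inner}. For the second,
\eqref{outer} implies
$e^{R(\Ac)}\sqrt{1-e^{-2R(\Ac)}}\le\sum_{j\in\Ac}\sqrt{P_j}$, and
$1-e^{-2r}\ge\tanh(r/2)$.

In the second regime the individual rates may be arbitrarily small, but no
sender dominates. For positive rates, let
\begin{equation}\label{rhot}
\rho_j:=\sqrt{1-e^{-2R_j}},\qquad
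t_j:=\frac{\sqrt{P_j}}{\rho_j}\,e^{-R(\Sc)}.
\end{equation}
In this notation, \eqref{outer} with $\Ac=\Sc$ reads
$\sum_jt_j\rho_j^2\ge1-e^{-2R(\Sc)}$. The next theorem shows that this
single inequality is then nearly sufficient.

\begin{thm}\label{flat}
Let $0<\delta\le1/10$. If $\delta^{-1}e^{-1/\delta}\le t_j\le\delta^2$ for
all $j$ and $\sum_jt_j\rho_j^2\ge1+7\delta$, then $\Rv\in\CL(\Pv)$.
\end{thm}

Theorem~\ref{flat} is proved in Section~\ref{flatproof}. It gives the
shape of the region of the symmetric channel with many senders (see
Appendix~\ref{appmany}).

\begin{cor}\label{many}
Fix $P>0$ and $c\ge1$. Let all powers equal $P$, and let $\mathbf p$ be a
probability vector with $1/c\le Np_j\le c$ for all $j$. As $N\to\infty$,
the largest $R$ such that $R\mathbf p\in\Cc(\Pv)$ is
\begin{equation}\label{manyformula}
\frac12\log(P\log N)+\log\sum_{j=1}^N\sqrt{p_j}+o(1),
\end{equation}
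uniformly in $\mathbf p$. The same holds for $\CL(\Pv)$.
\end{cor}

\section{Proof of the Converse}\label{converse}
The proof has two steps. We first establish an inequality for one channel
use with arbitrarily dependent inputs. We then average it over time, using
the fact that the output cannot reveal more about a message than its
entropy. The second step is a form of the dependence balance
argument~\cite{HW,KG}. The first uses a monotone map to a Gaussian random
variable, as in Rioul's proof of the entropy power
inequality~\cite{Rioul}. The Lipschitz property of this map is known from
Gaussian isoperimetry~\cite{BL}, and we include its proof.

\begin{lem}\label{oneuse}
Let $X_1,\ldots,X_m$ have finite second moments, let $X=\sum_jX_j$, and
let $Y=X+Z$, where $Z$ is standard Gaussian and independent of the inputs.
Then
\[
2\sinh I(X;Y)\le\sum_{j=1}^m
\sqrt{\E(X_j^2)\big(1-e^{-2I(X_j;Y)}\big)}.
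\]
\end{lem}

\begin{IEEEproof}
Let $F$ and $f$ be the distribution function and the smooth positive
density of $Y$. Put $T:=\Phi^{-1}\circ F$, so that $G:=T(Y)$ is standard
Gaussian. The function $J:=\varphi\circ\Phi^{-1}$ is concave, since its
second derivative is $-1/J$. Hence
\[
f(y)=\E J(\Phi(y-X))\le J(F(y))=\varphi(T(y)).
\]
The derivative $\dot T=f/(\varphi\circ T)$ therefore lies in $(0,1]$, and
$\Lambda:=-\log\dot T(Y)$ is nonnegative. Also,
\[
\E\Lambda=h(Y)-h(G)=I(X;Y).
\]
Gaussian integration by parts in $Z$ gives $\E(ZG)=\E\dot T(Y)$. Applied
in $G$ to the increasing function $T^{-1}$, it gives
$\E(YG)=\E(1/\dot T(Y))$. Since $\sinh$ is convex on $[0,\infty)$,
\begin{equation}\label{xg}
\sum_j\E(X_jG)=\E(e^{\Lambda}-e^{-\Lambda})\ge2\sinh I(X;Y).
\end{equation}
By the maximum entropy theorem, the mean squared error in estimating $G$
from $X_j$ is at least $e^{-2I(X_j;G)}=e^{-2I(X_j;Y)}$. Thus the second
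moment of $\E(G|X_j)$ is at most $1-e^{-2I(X_j;Y)}$. Applying the
Cauchy--Schwarz inequality to each term of \eqref{xg} proves the lemma.
\end{IEEEproof}

Now consider a sequence of codes with vanishing probability of error. Fix
$\Ac\subseteq\Sc$, and let $Q_i$ consist of $Y^{i-1}$ and the messages of
the senders outside $\Ac$. Given $Q_i$, the inputs of those senders at
time $i$ are constants. Fano's inequality and the chain rule give
\begin{equation}\label{fano}
\frac1n\sum_{i=1}^n I\Big(\sum_{j\in\Ac}X_{ji};Y_i\,\Big|\,Q_i\Big)
\ge R(\Ac)-o(1).
\end{equation}
For $j\in\Ac$, the input $X_{ji}$ is a function of $(M_j,Q_i)$, so
\begin{align}
\frac1n\sum_{i=1}^nI(X_{ji};Y_i|Q_i)
&\le\frac1n\sum_{i=1}^nI(M_j;Y_i|Q_i)\nonumber\\
&\le\frac1nH(M_j)=R_j+o(1).\label{balance}
\end{align}
Apply Lemma~\ref{oneuse} conditionally on each value of $Q_i$, and average
over $Q_i$ and $i$. On nonnegative arguments, $\sinh$ is increasing and
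convex, while $(p,x)\mapsto\sqrt{p(1-e^{-2x})}$ is nondecreasing and
jointly concave. Jensen's inequality, \eqref{fano}, \eqref{balance}, and
the power constraints therefore give \eqref{outer} as $n\to\infty$. Since
$\Rout(\Pv)$ is closed, the converse follows.

\section{Achievability via Nested Linear Codes}\label{achievable}
We build the code one sender at a time. The induction tracks the
covariance matrix of the inputs, and it requires that the receiver can
reconstruct the inputs at the end of a block.

\begin{defn}
A \emph{linear strategy} of length $n$ assigns independent zero-mean
Gaussian vectors $\Theta_j$ to the senders and makes each $X_{ji}$ linear
in $(\Theta_j,Y^{i-1})$. With $\Xv_i$ the vector of inputs at time $i$,
its rates, covariance, and residual are, respectively,
\begin{gather*}
\frac1nI(\Theta_j;Y^n),\qquad \frac1n\sum_{i=1}^n\E(\Xv_i\Xv_i'),\\
\frac1n\sum_{i=1}^n\E\big|\Xv_i-\E(\Xv_i|Y^n)\big|^2 .
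\end{gather*}
A pair $(\Rv,K)$ is \emph{attainable} if, along some sequence of linear
strategies, the rates have lower limits at least $R_j$, the covariance
tends to $K$, and the residual tends to zero.
\end{defn}

If $(\Rv,K)$ is attainable and $K_{jj}\le P_j$ for all $j$, then
$\Rv\in\CL(\Pv)$. Indeed, repeated use of a strategy creates a memoryless
multiple access channel from $(\Theta_j)$ to $Y^n$. Independent random
Gaussian codebooks achieve any rates below those of the strategy, with
each message decoded separately. By the law of large numbers the empirical
powers converge in $L^1$, and hence so do their conditional expectations
given the codebooks. Some choice of codebooks thus has small probability
of error and nearly the powers of the strategy. The result is a
linear-feedback code, and an arbitrarily small fraction of idle channel
uses absorbs any excess power.

The key step is the following lemma.

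\begin{lem}\label{add}
Let $(\Rv,K)$ be attainable for a possibly empty set $\Bc$ of senders. Add
a sender $0$ of rate $R_0>0$, and put $\kappa:=\sqrt{e^{2R_0}-1}$. For
every $\sv\in[0,1]^{\Bc}$, the pair $((R_0,\Rv),K^+)$ is attainable, where
for $j,k\in\Bc$,
\begin{subequations}\label{update}
\begin{align}
K^+_{00}&=\kappa^2(1+\sv'K\sv),\label{k00}\\
K^+_{0k}&=\kappa^2(1-s_k)(K\sv)_k,\label{k0k}\\
K^+_{jk}&=\big(1+\kappa^2(1-s_j)(1-s_k)\big)K_{jk}.\label{kjk}
\end{align}
\end{subequations}
\end{lem}

The choice $\sv=0$ gives the powers of successive cancellation with sender
$0$ decoded last, and $\sv=\one$ gives those with sender $0$ decoded first.
For two senders, the intermediate choices give the rates and powers of the
Cover--Leung scheme~\cite{CoverLeung}. Sections~\ref{code}
and~\ref{analysis} prove the lemma.

\subsection{The Code}\label{code}
Let $b:=e^{-R_0}$ and $\rho:=\sqrt{1-b^2}$, so that $\kappa=\rho/b$. Fix
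an integer $L$ and a strategy of length $n$ for $\Bc$, called the old
strategy.

Sender $0$ runs a Schalkwijk--Kailath iteration. The other senders deposit
their future symbols in its initial state, with geometrically decreasing
weights, and the iteration amplifies each symbol until it is due. A
similar weighted sum of future symbols was used by Merhav and
Weissman~\cite{MW} to cancel an interference known in advance. Here the
future symbols themselves depend on feedback, and the schedule below
resolves this circularity.

\emph{Threads and runs:} The new strategy has $(L+1)n^L$ channel uses.
They are grouped into \emph{threads} indexed by $u\in\{1,\ldots,n\}^L$,
each with \emph{slots} $l=0,\ldots,L$. We write $Y_l(u)$ and $Z_l(u)$ for
the output and the noise, and omit $u$ when it is fixed.

A \emph{line in direction $l$} is a set of $n$ threads that differ only in
$u_l$. On every such line, the senders in $\Bc$ execute one \emph{run} of
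the old strategy with fresh Gaussian vectors. The time index of the run is
$u_l$, and its outputs are the $Y_l(u)$ on the line. The run is scaled to
the variance of the noise that it sees, which is identified in
Section~\ref{analysis}. Let $\Uv_l(u)=(U_{kl}(u))_{k\in\Bc}$ be the inputs
that the run prescribes. Let $\hat U_{kl}(u)$ be their linear minimum mean
squared error estimates from all $n$ outputs of the run.

\emph{Encoding:} In each thread, sender $k\in\Bc$ forms
\begin{equation}\label{deposit}
D_{kl}:=s_k\rho\sum_{i=l}^Lb^{\,i-l+1}U_{ki},\qquad 1\le l\le L+1,
\end{equation}
where $D_{k,L+1}=0$. In slot $0$, sender $k$ transmits $D_{k1}$, and
sender $0$ transmits a fresh standard Gaussian random variable
$\Theta(u)$. Sender $0$ then sets $V_1:=Y_0-\Theta$. In slot $l\ge1$, the
inputs are
\begin{equation}\label{inputs}
X_{0l}=\kappa V_l,\qquad X_{kl}=U_{kl}-\kappa D_{kl}.
\end{equation}
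Once the run in direction $l$ through the thread is complete, sender $0$
computes
\begin{equation}\label{state}
V_{l+1}=\frac{V_l}{b}
-\rho\Big(Y_l-\sum_{k\in\Bc}(1-s_k)\hat U_{kl}\Big).
\end{equation}

\emph{Schedule:} An \emph{$l$-cube} is a set of $n^l$ threads obtained by
fixing $u_{l+1},\ldots,u_L$. We define recursively how to \emph{process}
an $l$-cube, that is, how to perform slots $0,\ldots,l$ of all its
threads. The precondition is that each sender $k$ knows $U_{ki}(u)$ for
all $i>l$ and all $u$ in the cube.

To process a $0$-cube, perform slot $0$. To process an $l$-cube with
$l\ge1$, do the following for $a=1,\ldots,n$ on its sub-cube $u_l=a$:
\begin{enumerate}
\item Compute the symbols $U_{kl}(u)$. They depend only on the Gaussian
vectors of their runs and on outputs with $u_l<a$.
\item Process the sub-cube, whose precondition now holds.
\item Perform slot $l$ of each of its threads.
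\end{enumerate}
In step 3), the state $V_l$ is available. For $l=1$, step 2) has performed
slot $0$. For $l>1$, it has completed every run in direction $l-1$ inside
the sub-cube. The precondition of the single $L$-cube is empty, so
processing it defines a causal linear strategy.

\subsection{Analysis of the Rates and Powers}\label{analysis}
Let $\Xi_l:=V_l-\sum_kD_{kl}$, so that $\Xi_1=Z_0$. By \eqref{inputs},
\begin{equation}\label{virtual}
Y_l=\sum_{k\in\Bc}U_{kl}+W_l,\qquad W_l:=\kappa\Xi_l+Z_l.
\end{equation}
From \eqref{deposit} we have $D_{k,l+1}=D_{kl}/b-\rho s_kU_{kl}$.
Combining this with \eqref{state} and $1/b-\rho\kappa=b$ yields
\begin{equation}\label{xi}
\Xi_{l+1}=b\,\Xi_l-\rho Z_l-\rho E_l,
\end{equation}
where $E_l:=\sum_k(1-s_k)(U_{kl}-\hat U_{kl})$.

\emph{Independence:} Let $\Fc_l(u)$ consist of the noises in slots
$0,\ldots,l$ of the $l$-cube containing $u$, together with the Gaussian
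vectors of the runs in directions $1,\ldots,l$ inside that cube. By
induction from \eqref{virtual} and \eqref{xi}, both $\Uv_l(u)$ and
$\Xi_{l+1}(u)$ are linear functions of $\Fc_l(u)$. In particular, the
deposits have no effect on these variables.

As $u_l$ varies along a line, the collections $\Fc_{l-1}(u)$ are
independent and identically distributed. Hence the noises $W_l(u)$ on the
line are independent Gaussian random variables with a common variance
$v_l(u)$, and they are independent of the Gaussian vectors of the run. The
run applies the old strategy to $Y_l/\sqrt{v_l}$ and multiplies its inputs
by $\sqrt{v_l}$. By \eqref{virtual}, it is an exact scaled copy of the old
strategy.

The vector $\Uv_l(u)$ depends only on the Gaussian vectors of its run and
on noises at earlier positions of its line. It is therefore independent of
$\Fc_{l-1}(u)$. The collections $\Fc_l(u)$ increase with $l$, so for each
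thread and each $l$,
\begin{equation}\label{indep}
\Xi_l,\ \Uv_l,\ \Uv_{l+1},\ \ldots,\ \Uv_L
\quad\text{are independent.}
\end{equation}

\emph{Limit for fixed $L$:} Write $\|A\|^2:=n^{-L}\sum_u\E(A(u)^2)$. Let
the old strategy run through a sequence that attains $(\Rv,K)$. We have
$\|\Xi_1\|=1$ and $\|W_l\|^2=\kappa^2\|\Xi_l\|^2+1$. Moreover,
$\|E_l\|^2$ is at most $|\Bc|\,\|W_l\|^2$ times the residual of the old
strategy. By \eqref{xi}, $\|\Xi_{l+1}\|$ differs from
$(b^2\|\Xi_l\|^2+\rho^2)^{1/2}$ by at most $\rho\|E_l\|$. Induction on $l$
now gives
\begin{equation}\label{limits}
\|\Xi_l\|\to1,\qquad\|W_l\|\to1/b .
\end{equation}
Thus the covariance of $\Uv_l$, averaged over threads, tends to $K/b^2$.

\emph{Covariance:} Let $\mathbf B_l:=\sum_{i=l+1}^Lb^{\,i-l}\Uv_i$. The
inputs \eqref{inputs} can be written as
\begin{align*}
X_{0l}&=\kappa\Xi_l+\rho^2\sv'(\Uv_l+\mathbf B_l),\\
X_{kl}&=(1-s_k\rho^2)U_{kl}-s_k\rho^2B_{kl}.
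\end{align*}
By \eqref{indep} and \eqref{limits}, the averaged covariance of
$\mathbf B_l$ tends to $(1-b^{2(L-l)})K/\rho^2$. The limiting input powers
in slot $0$ are bounded uniformly in $L$. We now average over slots and
let $L\to\infty$. The entries $(0,0)$, $(0,k)$, and $(j,k)$ of the
covariance tend, respectively, to
\begin{gather*}
\kappa^2+\Big(\frac{\rho^4}{b^2}+\rho^2\Big)\sv'K\sv,\\
\Big(\frac{\rho^2(1-s_k\rho^2)}{b^2}-s_k\rho^2\Big)(K\sv)_k,\\
\Big(\frac{(1-s_j\rho^2)(1-s_k\rho^2)}{b^2}+s_js_k\rho^2\Big)K_{jk}.
\end{gather*}
Since $\rho^2+b^2=1$, these equal \eqref{update}.

\emph{Rates:} There are $Ln^{L-1}$ runs, with independent Gaussian vectors.
Mutual information is superadditive over independent inputs, so each
sender in $\Bc$ retains at least the fraction $L/(L+1)$ of its old rate.

By \eqref{state} and $V_{L+1}=\Xi_{L+1}$,
\begin{equation}\label{invert}
V_l=b^{L+1-l}\,\Xi_{L+1}+(\text{a linear function of the outputs}).
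\end{equation}
The receiver can thus estimate $\Theta(u)=Y_0(u)-V_1(u)$ with mean squared
error $b^{2L}\E(\Xi_{L+1}(u)^2)$. By the maximum entropy theorem and
Jensen's inequality, the rate of sender $0$ is at least
\[
\frac{LR_0-\log\|\Xi_{L+1}\|}{L+1},
\]
which tends to $R_0$ in the same iterated limit.

\emph{Residual:} The inputs of the senders in $\Bc$ are fixed linear
combinations of the $U_{kl}$, so their residual vanishes for each fixed
$L$. By \eqref{invert}, the limiting squared errors in the inputs of
sender $0$ form a geometric series in each thread. They contribute
$O(1/L)$.

A diagonal sequence of strategies completes the proof of Lemma~\ref{add}.

\subsection{Achievability Proof of Theorem~\ref{main}}
Senders of rate zero remain silent, so we may fix positive rates. Call a
matrix indexed by $\Ac\subseteq\Sc$ \emph{generated} if it arises from the
empty matrix by adding the senders of $\Ac$, in some order, through
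\eqref{update}. By Lemma~\ref{add}, generated matrices are attainable at
these rates.

\begin{lem}\label{gen}
Let $K$ and $\tilde K$ be generated for disjoint sets $\Ac$ and $\Bc$.
Then $\one'K\one=e^{2R(\Ac)}-1$, and $\diag(K,e^{2R(\Ac)}\tilde K)$ is
generated for $\Ac\cup\Bc$.
\end{lem}

\begin{IEEEproof}
Summing \eqref{update} gives
\[
1+\one'K^+\one=(1+\kappa^2)(1+\one'K\one),
\]
which proves the first claim. For the second, start from $\tilde K$ and
repeat the steps that generated $K$, with $s_k=0$ for $k\in\Bc$. Each step
multiplies the block of $\Bc$ by $1+\kappa^2$ and keeps the off-diagonal
block zero.
\end{IEEEproof}

Put $\psi_j:=\sqrt{P_j\tanh(R_j/2)}$. It remains to prove the following.

\begin{lem}\label{hull}
If $\psi(\Ac)\ge e^{R(\Ac)}-1$ for all $\Ac\subseteq\Sc$, then some matrix
$K$ generated for $\Sc$ satisfies $K_{jj}\le P_j$ for all $j$.
\end{lem}

\begin{IEEEproof}
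We use induction on the number of senders, the empty case being trivial.
Set sender $1$ aside. We partition the others into layers according to
their spare amplitude, as in Fujishige's decomposition of a
polymatroid~\cite{Fujishige}.

Let $\Ac_0:=\emptyset$ and $r_0:=0$. As long as
$\Ac_{i-1}\ne\Sc\setminus\{1\}$, define
\begin{equation}\label{ci}
c_i:=\min_{\Bc}\frac{\psi(\Bc)}{e^{r_{i-1}}(e^{R(\Bc)}-1)},
\end{equation}
where $\Bc$ ranges over the nonempty sets disjoint from
$\Ac_{i-1}\cup\{1\}$. Let $\Bc_i$ be a minimizer, and put
$\Ac_i:=\Ac_{i-1}\cup\Bc_i$ and $r_i:=R(\Ac_i)$. Suppose that there are
$m$ layers.

By hypothesis, $c_1\ge1$. The ratio in \eqref{ci} at
$\Bc=\Bc_i\cup\Bc_{i+1}$ is a weighted average of $c_i$ and $c_{i+1}$, so
$c_i\le c_{i+1}$. Also by \eqref{ci}, layer $\Bc_i$ satisfies the
hypothesis of the lemma with the powers $P_j/(c_i^2e^{2r_{i-1}})$.

By induction and Lemma~\ref{gen}, there is a matrix $K$ generated for
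$\Sc\setminus\{1\}$ that is block diagonal over the layers. It satisfies
\begin{equation}\label{blocks}
K_{jj}\le\frac{P_j}{c_i^2}\ \ (j\in\Bc_i),\qquad
\sum_{j,k\in\Bc_i}K_{jk}=e^{2r_i}-e^{2r_{i-1}}.
\end{equation}
Now add sender $1$, with $\kappa^2=e^{2R_1}-1$ and with $s_k=\sigma_i$ for
$k\in\Bc_i$, where
\[
\sigma_i:=\max\Big\{0,\frac{e^{R_1}-c_i}{e^{R_1}-1}\Big\}.
\]
With $\sigma_0:=1$ and $\sigma_{m+1}:=0$, the sequence $\sigma_i$ is
nonincreasing.

The function $x\mapsto\sqrt{1+\kappa^2x^2}$ is convex and takes the values
$1$ and $e^{R_1}$ at $x=0$ and $x=1$. Hence
\[
\sqrt{1+\kappa^2(1-\sigma_i)^2}\le1+(1-\sigma_i)(e^{R_1}-1)\le c_i.
\]
By \eqref{kjk} and \eqref{blocks}, $K^+_{jj}\le P_j$ for all $j\ne1$.

For sender $1$, take orthogonal vectors $w_0,\ldots,w_m$ with $|w_0|=1$ and
$|w_i|^2=e^{2r_i}-e^{2r_{i-1}}$. Then $|w_0+\cdots+w_i|=e^{r_i}$. By
\eqref{blocks}, summation by parts, and the triangle inequality,
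\begin{align*}
\sqrt{1+\sv'K\sv}=\Big|\sum_{i=0}^m\sigma_iw_i\Big|
&\le\sum_{i=0}^m(\sigma_i-\sigma_{i+1})e^{r_i}\\
&=1+\sum_{i=1}^m\sigma_i(e^{r_i}-e^{r_{i-1}}).
\end{align*}
Let $q\ge0$ be the last index with $\sigma_q>0$. Since
$\kappa\sqrt{\tanh(R_1/2)}=e^{R_1}-1$, it follows from \eqref{k00} that
\begin{align*}
&\sqrt{K^+_{11}\tanh(R_1/2)}\\
&\qquad\le e^{R_1}-1+\sum_{i=1}^q(e^{R_1}-c_i)(e^{r_i}-e^{r_{i-1}})\\
&\qquad=e^{R_1+r_q}-1-\psi(\Ac_q)\le\psi_1 .
\end{align*}
The equality uses $\psi(\Bc_i)=c_i(e^{r_i}-e^{r_{i-1}})$, and the last step
is the hypothesis for $\Ac_q\cup\{1\}$. Thus $K^+_{11}\le P_1$.
\end{IEEEproof}

This completes the proof of \eqref{sandwich}.

\subsection{Proof of Theorem~\ref{flat}}\label{flatproof}
Label the senders so that $t_1\le\cdots\le t_N$. Add them in the order
$N,N-1,\ldots,1$, using $\sv=\sigma_j\one$ when sender $j$ is added, for
numbers $\sigma_j\in[0,1]$ chosen below. Define
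$\beta_j:=\exp(-\sum_{k>j}R_k)$ and
\[
g_1:=1,\qquad g_{j+1}:=g_j\sqrt{1-\rho_j^2(2\sigma_j-\sigma_j^2)}.
\]
By \eqref{update} and Lemma~\ref{gen}, the final matrix has diagonal
entries
\begin{align*}
K_{jj}&=e^{2R(\Sc)}\rho_j^2g_j^2
\big(\beta_j^2+(1-\beta_j^2)\sigma_j^2\big)\\
&\le e^{2R(\Sc)}\rho_j^2g_j^2(\beta_j+\sigma_j)^2.
\end{align*}
By \eqref{rhot}, it suffices to arrange that
\begin{equation}\label{goal}
g_j(\beta_j+\sigma_j)\le t_j\quad\text{for all }j.
\end{equation}

For $j=1,\ldots,N$ in turn, call $j$ \emph{active} if $g_j>t_j$. Set
$\sigma_j:=(1-\delta)t_j/g_j$ if $j$ is active, and $\sigma_j:=0$
otherwise. The active indices form an initial segment, and \eqref{goal}
holds for every inactive index.

For active $j$, the inequality $\sqrt{1-2x}\le1-x$ gives
\[
g_j-g_{j+1}\ge(1-\delta)(1-\sigma_j/2)\,t_j\rho_j^2.
\]
The coefficient of $t_j\rho_j^2$ is always at least $0.45$. When
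$g_j\ge\delta$ we have $\sigma_j\le\delta$, and the coefficient is at least
$(1-\delta)^2$. Telescoping separately over $g_j\ge\delta$ and
$g_j<\delta$, we obtain
\[
\sum_{j\text{ active}}t_j\rho_j^2
\le\frac1{(1-\delta)^2}+\frac{\delta}{0.45}\le1+5\delta.
\]
The inactive indices therefore contribute at least $2\delta$ to
$\sum_jt_j\rho_j^2$. Since $t_j\rho_j^2\le2\delta^2R_j$, their rates sum to
at least $1/\delta$. Every active $j$ thus has
$\beta_j\le e^{-1/\delta}\le\delta t_j$. Together with $g_j\le1$ and
$g_j\sigma_j=(1-\delta)t_j$, this proves \eqref{goal}.

\section{Discussion}\label{discussion}

\subsection{The Remaining Gap}
Theorem~\ref{main} shows that nonlinear feedback can gain at most one nat
in total over linear feedback, and at most a factor of four in power,
anywhere on the boundary. We do not claim that these constants are best
possible. Neither bound equals the capacity region in general, as
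comparison with Ozarow's region shows already for $N=2$. The inner bound
\eqref{inner} also understates what Lemma~\ref{add} achieves, because the
proof of Lemma~\ref{hull} twice replaces a Euclidean norm by a linear upper
bound. Theorem~\ref{flat} recovers this loss in one regime.

The block length in Lemma~\ref{add} grows from $n$ to $(L+1)n^L$ with each
added sender. It would be useful to reach the same rates with short codes.

\subsection{Broadcast Channels}
Belhadj Amor, Steinberg, and Wigger~\cite{BSW} proved the following
duality. The linear-feedback capacity region of the Gaussian broadcast
channel with gains $h_j$, independent unit-variance noises, and power $P$
equals that of the multiple access channel with the same gains and
sum-power $P$. Take the union of the bounds in Theorem~\ref{main} over all
$\Pv$ with $\sum_jP_j/h_j^2\le P$. This determines the linear-feedback
region of the broadcast channel to within the same gap, for any number of
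receivers.

\appendices

\section{Distance Between the Bounds}\label{appgap}
Let $\Rv\in\Rout(\Pv)$ and $\psi_j:=\sqrt{P_j\tanh(R_j/2)}$. The identity
\[
\sqrt{1-e^{-2x}}=(1+e^{-x})\sqrt{\tanh(x/2)}
\]
and \eqref{outer} give
\begin{equation}\label{psisinh}
\psi(\Ac)\ge\sinh R(\Ac)\quad\text{for all }\Ac\subseteq\Sc.
\end{equation}
Since $2\sinh x\ge e^x-1$ for $x\ge0$, this proves part (a) of
Theorem~\ref{main}.

For part (b), we may assume that $R(\Sc)>1$, since otherwise
$\tilde\Rv=0$ suffices. Discard the senders of rate zero, and order the
others by increasing $\psi_j/R_j$. Divide $[0,R(\Sc)]$ into consecutive
intervals $I_j$ of lengths $R_j$. Let $\Gamma$ be the continuous function
with $\Gamma(0)=0$ and slope $\psi_j/R_j$ on $I_j$. It is convex. By
\eqref{psisinh}, $\Gamma\ge\sinh$ at the endpoints of the intervals, and
hence everywhere, because $\sinh$ is convex.

Let $\tilde R_j$ be the length of $I_j\setminus[0,1]$. Then
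$\tilde R_j\le R_j$ and $\sum_j(R_j-\tilde R_j)=1$. Fix $\Ac$ and put
$r:=\tilde R(\Ac)$. We have
\begin{align*}
\sum_{j\in\Ac}\sqrt{P_j\tanh(\tilde R_j/2)}
&\ge\sum_{j\in\Ac}\frac{\psi_j}{R_j}\tilde R_j\\
&\ge\Gamma(1+r)-\Gamma(1)\\
&\ge\frac{r}{1+r}\sinh(1+r).
\end{align*}
The first step holds because $\sqrt{\tanh(x/2)}$ is concave and vanishes at
zero. The second holds because the slopes of $\Gamma$ are nondecreasing.
The third uses $\Gamma(1)\le\Gamma(1+r)/(1+r)$ and $\Gamma\ge\sinh$.

It remains to show that
\[
d(r):=r\sinh(1+r)-(1+r)(e^r-1)\ge0\quad\text{for }r\ge0.
\]
In the power series of $d$, the constant term is zero and the coefficient
of $r$ is $\sinh1-1$. For $m\ge2$, the coefficient of $r^m/m!$ is
$m\cosh1-m-1$ if $m$ is even, and $m\sinh1-m-1$ if $m$ is odd. Since
$\sinh1>1.175$ and $\cosh1>1.543$, only $m=3$ and $m=5$ can give negative
terms, and
\[
d(r)\ge0.17r-0.08r^3+0.048r^4-0.0011r^5+0.003r^6.
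\]
The right-hand side is nonnegative because $r^3\le r+r^4/2$ and
$r^5\le r^4+r^6$. Thus $\tilde\Rv\in\Rin(\Pv)$.

\section{Proof of Corollary~\ref{many}}\label{appmany}
Let $R^*$ be the expression \eqref{manyformula} without the $o(1)$ term.
Then $R^*\sim\frac12\log N$. Fix a real $\eta\ne0$ and take
$\Rv=(R^*+\eta)\mathbf p$. Uniformly in $j$ and $\mathbf p$, we have
$R_j\to0$ and $\rho_j^2\sim p_j\log N$. It follows that
\[
\sum_jt_j\rho_j^2=e^{-R^*-\eta}\sqrt P\sum_j\rho_j\to e^{-\eta},
\]
and that every $t_j$ lies between two positive constant multiples of
$1/\log N$. If $\eta>0$, then \eqref{outer} fails at $\Ac=\Sc$ for large
$N$. If $\eta<0$, then Theorem~\ref{flat} applies for large $N$ with
$\delta=(\log N)^{-1/3}$.

\end{document}
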